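\documentclass{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\Vh}{\widehat V}
\newcommand{\Psucc}{P_{\mathrm{succ}}}
\newcommand{\Pbound}{P_{\mathrm{bound}}}
\newcommand{\Papprox}{P_{\mathrm{approx}}}
\SetKwProg{Fn}{function}{}{end}
\SetKwFunction{Search}{Search}

\begin{document}

\title{Interdiction of matroid bases by a single recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
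In matroid interdiction, a leader deletes elements of a weighted matroid, subject to a knapsack constraint, so that the lightest remaining basis is as heavy as possible. The graphic case is minimum spanning tree (MST) interdiction. Weninger and Fukasawa solve the problem exactly by branch-and-bound with dynamic programming bounds. Their algorithm performs $O(\binom{r+k}{k})$ operations on a dynamic data structure, where $r$ is the rank and $k$ is the largest number of elements that the leader can afford.

We give a short proof of this result. The validity and accuracy of the bounds, and the correctness and running time of the search, all come from one two-term recursion. No exchange argument is needed in the analysis of the search.

For graphs, we also remove the dynamic MST data structure on which their running time rests. Plain recursion with union-find solves MST interdiction on a simple graph with $n$ vertices and $m$ edges in time $O((m+\binom{n-1+k}{k})\,\alpha(n)\log n)$, where $\alpha$ is the inverse Ackermann function. The earlier bound has $\log^2 n$ in place of $\alpha(n)\log n$.
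\end{abstract}

\section{Introduction}
\label{sec:intro}

An \emph{interdiction problem} asks how much damage an attacker with a limited budget can do to the optimal value of an optimization problem. The attacker, or \emph{leader}, removes part of the input, and the \emph{follower} optimizes over what is left. When the follower seeks a minimum weight basis of a matroid, the follower's task is easy, but the leader's is NP-hard even for graphic or uniform matroids \cite{FS99,WF24}.

Weninger and Fukasawa \cite{WF24} designed an exact algorithm for this problem that is very fast in practice, and proved its correctness and a worst-case running time. The purpose of this paper is to prove these guarantees by a shorter route. The reason that one exists is that the greedy algorithm never looks ahead: what it does with an element depends only on the deletions made up to that element.

\subsection{Problem statement}

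Let $M$ be a matroid of rank $r$ on $E=\{1,\dots,m\}$. An instance consists of $M$, weights $w\in\Z^m$, costs $c\in\Z_{\ge0}^m$ and a capacity $C\in\Z_{\ge0}$. We write $w(X)$ and $c(X)$ for sums over $X$, and $X+i$ and $X-i$ for adding and removing an element. We put $X_{<i}=\{j\in X:j<i\}$, and use $X_{\le i}$ and $X_{\ge i}$ in the same way.

Let $F(X)$ be the minimum weight of a basis of $M$ disjoint from $X$, with $F(X)=\infty$ if there is none. The problem is to find a set attaining
\[
\OPT=\max_{X\in\U}F(X),\qquad\text{where }\U=\{X\se E:c(X)\le C\}.
\]
Throughout, $k=\max\{|X|:X\in\U\}$.

As in \cite{WF24}, the elements are numbered so that weights are non-decreasing within each connected component of $M$. The \emph{greedy algorithm} on $E\sm X$ scans this set in increasing order, and accepts an element whenever the accepted set stays independent. We call its output $B(X)$. It is classical \cite{Edm71} that $F(X)=w(B(X))$ if $|B(X)|=r$, and that $F(X)=\infty$ otherwise. When $M$ is the graphic matroid of a connected graph on $n$ vertices, we have $r=n-1$, and we take all edges to be sorted by weight.

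\subsection{Prior work}

Exact algorithms were first developed for graphs. The effect of each single deletion can be read off from the replacement edges of an MST, which can be found in almost linear time \cite{Tar79,BB19}. For $k$ deletions of unit cost, Liang and Shen \cite{LS97} showed that it suffices to keep $k+1$ successive minimum spanning forests. Liang \cite{Lia01} then obtained a running time within an inverse Ackermann factor of $n^k$ for fixed $k$. Bazgan, Toubaline and Vanderpooten \cite{BTV12} gave a search tree that branches on the edges of the current MST and admits pruning. Hausbrandt and Ruzika \cite{HR24} extended the sparse certificate and this search to matroids, and bounded the number of relevant $k$-element deletion sets by $r\binom{r+k-2}{k-1}$. For approximation algorithms, see \cite{LWWY26}.

The closest work is \cite{WF24}, which allows any matroid and any costs. All our references are to its arXiv version of July 2024. Its main result is the exact algorithm (Theorems 3.1 and 3.2 there), which relies on a dynamic programming (DP) bound (Theorem 2.1, with an error estimate in Theorem 2.2). The correctness proof introduces undominated sets, shows by means of replacement elements that their prefixes are undominated, and then shows that the search lists all of them. The error estimate uses a second dynamic program.

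For graphs, the running time in \cite{WF24} is obtained from the decremental MST structure of Holm, de Lichtenberg and Thorup \cite{HLT01}, extended with undo operations. The guarantee of \cite{HLT01} is amortized. A backtracking search may undo and repeat an expensive deletion, so this step calls for a further argument or for a worst-case structure such as \cite{MPY26}. We need neither.

\subsection{Our contributions}

In Section~\ref{sec:ub}, we introduce the value $V_i(X)$ of the best completion of a partial solution, together with its Bellman recursion. The DP bound obeys the same recursion up to a one-sided error, so one induction gives both DP theorems of \cite{WF24}. We also verify the hypotheses of these theorems for partition and graphic matroids.

In Section~\ref{sec:bnb}, we prove the main result: the branch-and-bound algorithm is exact and makes at most $2\binom{r+k}{k}-1$ calls. The algorithm evaluates the recursion for $V$, omitting the steps at which $V$ cannot change. The whole proof consists of Theorem~\ref{thm:dp}, Lemma~\ref{lem:reject} and Theorems~\ref{thm:correct} and~\ref{thm:time}, and it cites nothing beyond the optimality of the greedy algorithm.

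In Section~\ref{sec:mst}, we obtain the running time for graphs by rebuilding a small graph at every call instead of maintaining a large one.

The algorithm of Section~\ref{sec:bnb}, the DP and its profit functions are due to Weninger and Fukasawa, and Lemma~\ref{lem:sparse} is the certificate of \cite{LS97}. Shrinking an instance by deletion and contraction inside a recursion is a familiar technique; see Eppstein \cite{Epp94} and, for its use in enumeration, Uno \cite{Uno14}. What we add is the shorter analysis and the running time in Theorem~\ref{thm:mst}. We do not revisit the hardness results, the blocker and inclusion variants, the general direct sum construction or the experiments of \cite{WF24}.

\section{Upper bounds}
\label{sec:ub}

For $1\le i\le m+1$ and $X\in\U$ with $X\se E_{<i}$, let
\[
V_i(X)=\max\{F(Z):Z\in\U,\ Z_{<i}=X\}.
\]
Then $V_1(\emptyset)=\OPT$ and $V_{m+1}(X)=F(X)$. A set $Z$ either avoids or contains $i$, so for $i\le m$,
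\begin{equation}
\label{eq:V}
V_i(X)=\max\{V_{i+1}(X),\ V_{i+1}(X+i)\},
\end{equation}
where the second entry is omitted if $X+i\notin\U$.

The DP of \cite{WF24} remembers only two things about $X$: the unused capacity $\rho=C-c(X)$, and a \emph{state} $\phi(X)$ in a set $T$. It is specified by a transition $\pi(i,s)\in T$ and a profit $\delta(i,\rho,s)\in\Z\cup\{\infty\}$. Its table is given by $f(m+1,\rho,s)=0$ and
\begin{equation}
\label{eq:f}
f(i,\rho,s)=\max\{f(i+1,\rho,s),\ \delta(i,\rho,s)+f(i+1,\rho-c_i,\pi(i,s))\},
\end{equation}
where the second entry is omitted if $c_i>\rho$. The resulting estimate of $V_i(X)$ is
\[
\Vh_i(X)=F(X)+f(i,C-c(X),\phi(X)).
\]

Each of the following conditions is understood to range over all $i\in E$ and $X\se E_{<i}$ with $X+i\in\U$. Here $\varepsilon\ge0$ is a constant, and $\delta_i(X)$ abbreviates $\delta(i,C-c(X),\phi(X))$.
\begin{align*}
\Psucc:&\quad \phi(X+i)=\pi(i,\phi(X)),\\
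\Pbound:&\quad F(X)+\delta_i(X)\ge F(X+i),\\
\Papprox(\varepsilon):&\quad F(X)+\delta_i(X)\le F(X+i)+\varepsilon.
\end{align*}
These are the conditions of \cite{WF24}, written without subtraction so that infinite values need no special treatment. The next theorem holds for any function $F:\U\to\Z\cup\{\infty\}$.

\begin{theorem}
\label{thm:dp}
Assume $\Psucc$. Let $1\le i\le m+1$, and let $X\in\U$ with $X\se E_{<i}$.
\begin{enumerate}
\item[(a)] If $\Pbound$ holds, then $\Vh_i(X)\ge V_i(X)$.
\item[(b)] If $\Papprox(\varepsilon)$ holds, then $\Vh_i(X)\le V_i(X)+(m-i+1)\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use downward induction on $i$. For $i=m+1$, both $\Vh_i(X)$ and $V_i(X)$ equal $F(X)$. If $i\le m$ and $X+i\notin\U$, neither changes when $i$ is replaced by $i+1$. Otherwise, put $g=f(i+1,C-c(X+i),\phi(X+i))$. By \eqref{eq:f} and $\Psucc$,
\[
\Vh_i(X)=\max\{\Vh_{i+1}(X),\ F(X)+\delta_i(X)+g\},
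\qquad\text{while}\qquad
\Vh_{i+1}(X+i)=F(X+i)+g.
\]
So the second entry of the maximum is at least $\Vh_{i+1}(X+i)$ under $\Pbound$, and at most $\Vh_{i+1}(X+i)+\varepsilon$ under $\Papprox(\varepsilon)$. Apply the induction hypothesis to $X$ and $X+i$, and compare with \eqref{eq:V}.
\end{proof}

Part (a) is Theorem 2.1 of \cite{WF24}. Part (b) implies Theorem 2.2 there, in which the maximum runs over all prefixes with the same cost and state as $X$, and not only over $X$ itself.

\subsection{Partition matroids}

Suppose that $E$ is divided into nonempty blocks $E_1,\dots,E_\ell$, and that a basis consists of $q_j\le|E_j|$ elements from each block $E_j$. We number the elements block by block, and by weight within each block. Uniform matroids are the case $\ell=1$. Treating all blocks at once avoids the direct sum theorem of \cite{WF24}, which leads there to a running time of $O(\ell m^2C)$.

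\begin{corollary}
Partition matroid interdiction can be solved in time $O(m^2(C+1))$.
\end{corollary}

\begin{proof}
Let $T=\{(j,t):1\le j\le\ell,\ 0\le t\le|E_j|\}$, so that $|T|\le2m$. Put $\phi(\emptyset)=(1,0)$, and otherwise $\phi(X)=(j,|X\cap E_j|)$, where $E_j$ contains $\max X$. Given $i\in E_j$ and a state $s=(j',t')$, let $t=t'$ if $j'=j$ and $t=0$ otherwise. Let $p$ be the $(q_j+t+1)$th element of $E_j$, and define
\[
\pi(i,s)=(j,\min\{t+1,|E_j|\}),\qquad
\delta(i,\rho,s)=\max\{0,w_p-w_i\},
\]
with $\delta=\infty$ if $p$ does not exist.

If $X\se E_{<i}$ has state $s$, then $t=|X\cap E_j|$, so $\Psucc$ holds. If $p$ does not exist, then $X+i$ leaves fewer than $q_j$ elements in $E_j$. If $p\le i$, then at least $q_j$ undeleted elements of $E_j$ precede $i$, so deleting $i$ has no effect. If $p>i$, then $B(X)\cap E_j$ consists of the undeleted elements of $E_j$ before $p$, and deleting $i$ exchanges it for $p$. In each case $F(X+i)=F(X)+\delta_i(X)$. Theorem~\ref{thm:dp} with $\varepsilon=0$ gives $\Vh_i=V_i$. Hence the table, which has $O(m^2(C+1))$ entries, yields $\OPT$, and tracing it back yields an optimal set.
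\end{proof}

\subsection{Graphic matroids}

Here there is only one state, so $\Psucc$ is automatic. For an edge $i=uv$ and $j\ge i$, let $\lambda_{ij}$ be the least cost of a set $X\se E_{<i}$ such that $E_{\le j}\sm(X+i)$ contains no $u$-$v$ path, or $\infty$ if there is no such set. This is a minimum cut problem in which the edges $i+1,\dots,j$ have infinite cost. Define $\delta(i,\rho)=w_j-w_i$ for the least $j\ge i$ with $\lambda_{ij}>C-\rho$, and $\delta(i,\rho)=\infty$ if there is no such $j$. These are the values computed by Algorithm 1 of \cite{WF24}.

\begin{proposition}
This function $\delta$ satisfies $\Pbound$.
\end{proposition}

\begin{proof}
Let $X\se E_{<i}$. We may assume that $F(X)$ and $\delta_i(X)=w_j-w_i\ge0$ are finite. We may also assume that $i\in B(X)$, since otherwise $F(X+i)=F(X)$. As $c(X)<\lambda_{ij}$, there is a $u$-$v$ path in $E_{\le j}\sm(X+i)$. One of its edges reconnects $B(X)-i$, and that edge has weight at most $w_j$.
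\end{proof}

The same proof works if the state records $X_{\le p}$ for some $p$, and $\lambda_{ij}$ is minimized only over sets that agree with this record. This gives the strengthened bounds of \cite[Section 2.4]{WF24}.

\section{Exact algorithms}
\label{sec:exact}

Evaluating \eqref{eq:V} directly would branch on all $m$ elements. The following lemma shows that it is enough to branch on elements that the follower is about to use.

\begin{lemma}
\label{lem:reject}
Let $i\in E$, and let $X\in\U$ with $X\se E_{<i}$. If $i\notin B(X)$, then $V_i(X)=V_{i+1}(X)$.
\end{lemma}

\begin{proof}
Let $Z$ attain $V_i(X)$. The sets $E\sm(Z-i)$ and $E\sm X$ agree up to and including $i$, so the greedy algorithm rejects $i$ in both. Removing a rejected element does not change its output. Hence $V_i(X)=F(Z)=F(Z-i)\le V_{i+1}(X)$. The reverse inequality follows from \eqref{eq:V}.
\end{proof}

\subsection{Branch-and-bound algorithm}
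\label{sec:bnb}

Algorithm~\ref{alg:bnb} is Algorithm 3 of \cite{WF24}, with the current solution written as an argument. Every call has $X\in\U$ and $X\se E_{<i}$. The bound test on line~\ref{line:bound} may use any table satisfying $\Psucc$ and $\Pbound$. It may use different tables at different calls, or be left out at some calls. This covers the computation of increasingly strong tables in the background, as is done in \cite{WF24}.

\begin{algorithm}[ht]
$X^*\gets$ any member of $\U$, such as $\emptyset$ or a heuristic solution\;
\Fn{\Search{$X,i$}}{
  \lIf{$F(X)=\infty$}{output $X$ and halt}\label{line:inf}
  \lIf{$F(X)>F(X^*)$}{$X^*\gets X$}\label{line:update}
  $e\gets\min\,(B(X)_{\ge i}\cup\{m+1\})$\;
  \lIf{no $j\in E_{\ge e}$ has $X+j\in\U$}{\Return}\label{line:leaf}
  \lIf{$\Vh_e(X)\le F(X^*)$}{\Return}\label{line:bound}
  \lIf{$X+e\in\U$}{\Search{$X+e,e+1$}}\label{line:take}
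  \Search{$X,e+1$}\label{line:skip}\;
}
\Search{$\emptyset,1$}\;
output $X^*$\;
\caption{Branch-and-bound for matroid interdiction.}
\label{alg:bnb}
\end{algorithm}

\begin{theorem}
\label{thm:correct}
Algorithm~\ref{alg:bnb} outputs a set in $\U$ of value $\OPT$.
\end{theorem}

\begin{proof}
A set output on line~\ref{line:inf} is clearly optimal, so suppose that the algorithm does not halt there. The incumbent $X^*$ stays in $\U$, and its value never decreases. We show by downward induction on $i$ that $F(X^*)\ge V_i(X)$ when the call with arguments $(X,i)$ returns. For $(\emptyset,1)$ this is the theorem.

None of $i,\dots,e-1$ lies in $B(X)$, so $V_i(X)=V_e(X)$ by Lemma~\ref{lem:reject}. If the call returns on line~\ref{line:leaf}, then $V_e(X)=F(X)\le F(X^*)$ by line~\ref{line:update}. If it returns on line~\ref{line:bound}, then $V_e(X)\le\Vh_e(X)\le F(X^*)$ by Theorem~\ref{thm:dp}(a). Otherwise, by induction, the recursive calls leave $F(X^*)$ at least as large as each entry in the recursion \eqref{eq:V} for $V_e(X)$.
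\end{proof}

We measure running time as in \cite{WF24}. A data structure holds $X$, $B(X)$, $F(X)$ and the cursor $e$. In time $D\ge1$ it can interdict $e$ or skip $e$, advancing the cursor to the next element of the basis, or it can undo its last operation. Initialization takes time $I$, in which we include computing $\min_{j\ge e}c_j$ for every $e$. A bound test is a constant-time lookup. The tables and the first incumbent are computed separately from the search.

\begin{theorem}
\label{thm:time}
Algorithm~\ref{alg:bnb} makes at most $2\binom{r+k}{k}-1$ calls. Hence the search takes time $O\bigl(\binom{r+k}{k}D\bigr)+I$.
\end{theorem}

\begin{proof}
Label the call $(X,i)$ with the nonnegative integers $a=r-|B(X)_{<i}|$ and $b=k-|X|$. The first call has label $(r,k)$. A call that gets past line~\ref{line:leaf} has $a\ge1$ because $e\in B(X)_{\ge i}$, and $b\ge1$ because a further element is affordable. Deleting $e$ does not affect earlier greedy decisions, so the call on line~\ref{line:take} has label $(a,b-1)$. The call on line~\ref{line:skip} has label $(a-1,b)$. By induction and Pascal's rule, a call with label $(a,b)$ accounts for at most $2\binom{a+b}{a}-1$ calls, itself included.

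Each call performs $O(1)$ operations on the data structure and $O(1)$ other work. In particular, line~\ref{line:update} only copies a pointer if $X$ is stored as a linked list that shares its tail with the caller's list.
\end{proof}

\subsection{Minimum spanning trees without a dynamic data structure}
\label{sec:mst}

For graphs, a call with label $(a,b)$ needs only $O(ab)$ edges. We will see that spending time proportional to $ab$ on such a call costs only a constant factor overall, provided that the recursion stops at $a=1$ or $b=1$. So each call can start from scratch.

For a multigraph $H$ with edges sorted by weight, let $F_H(X)$ be the MST weight of $H-X$, or $\infty$ if $H-X$ is disconnected. Define
\[
W(H,\rho,b)=\max\{F_H(X):X\se E(H),\ c(X)\le\rho,\ |X|\le b\},
\]
so that $\OPT=W(G,C,k)$ for the input graph $G$. Suppose that $b\ge1$ and that the first edge $e$ of $H$ is not a loop. The greedy algorithm accepts $e$ unless it is deleted, so \eqref{eq:V} takes the form
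\begin{equation}
\label{eq:dc}
W(H,\rho,b)=\max\{w_e+W(H/e,\rho,b),\ W(H-e,\rho-c_e,b-1)\},
\end{equation}
where the second entry is omitted if $c_e>\rho$.

We use two standard facts. First, $h$ union-find operations on at most $n$ elements take time $O((h+n)\alpha(n))$ \cite{Tar75}. Second, given an MST of a graph with $h$ edges and at most $n$ vertices, one can find the lightest replacement for every tree edge, where one exists, in time $O((h+n)\alpha(n))$ \cite{Tar79}. For sorted edges the second fact is a direct use of the first: scan the non-tree edges in order, let each one be the replacement for the uncontracted tree edges on its fundamental cycle, and contract those tree edges.

Assume $n\ge2$ and $k\ge1$, as the other cases are trivial, and put $L=\alpha(n)\log_2(k+1)$.

\begin{lemma}[cf.\ \cite{LS97}]
\label{lem:sparse}
Let $H$ have $a+1$ vertices and $h$ edges, where $1\le a<n$, and let $1\le b\le k$. In time $O((h+ab)L)$ we can find a loopless spanning subgraph $H'$ with at most $a(b+1)$ edges such that $F_H(X)=F_{H'}(X\cap E(H'))$ whenever $|X|\le b$. In particular, $W(H,\rho,b)=W(H',\rho,b)$.
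\end{lemma}

\begin{proof}
Start with empty forests $T_0,\dots,T_b$. Scan the edges in order, put each into the first forest in which it closes no cycle, and discard it if there is none. Let $H'$ be the union of the forests. The ends of a discarded edge are joined by $b+1$ edge-disjoint paths of earlier edges, and $X$ misses one of these paths. So the greedy algorithm on $H-X$ accepts no discarded edge, which proves the equality.

An edge enters $T_{j+1}$ only if its ends are connected in $T_j$. Thus vertices connected in $T_{j+1}$ are always connected in $T_j$, and the first suitable forest can be found by binary search, with one union-find structure per forest.
\end{proof}

\begin{theorem}
\label{thm:mst}
Given $k$ and the edges in sorted order, MST interdiction with arbitrary costs can be solved in time
\[
O\left(\left(m+\binom{n-1+k}{k}\right)\alpha(n)\log(k+1)\right).
\]
\end{theorem}

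\begin{proof}
To compute $W(H,\rho,b)$ for a graph with $a+1$ vertices, first replace $H$ by the graph $H'$ of Lemma~\ref{lem:sparse}, and return $\infty$ if $H'$ is disconnected. Then proceed as follows.
\begin{itemize}
\item If $a=1$, all edges are parallel. Delete the longest initial segment of them allowed by $\rho$ and $b$.
\item If $b=1$, compute an MST and its replacement edges. Choose the best of the empty set and the affordable single tree edges.
\item If $a,b\ge2$, apply \eqref{eq:dc} to $H'$. This makes at most two calls, with parameters $(a-1,b)$ and $(a,b-1)$.
\end{itemize}
Each call returns an optimal set along with its value.

Apply Lemma~\ref{lem:sparse} to $G$ once before the first call, in time $O((m+nk)L)$. A call with parameters $(a,b)$ then receives at most $\max\{(a+1)(b+1),\,a(b+2)\}\le4ab$ edges. So its own work, including the construction of its children's graphs, is $O(abL)$. The recursion therefore takes time $O(t(n-1,k)L)$, where
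\[
t(a,b)=
\begin{cases}
ab&\text{if }a=1\text{ or }b=1,\\
ab+t(a-1,b)+t(a,b-1)&\text{otherwise.}
\end{cases}
\]
The quantity $t(a,b)+(a+1)(b+1)+1$ equals $3\binom{a+b}{a}$ when $a=1$ or $b=1$. It obeys Pascal's rule otherwise, because
\[
\bigl(a(b+1)+1\bigr)+\bigl((a+1)b+1\bigr)=ab+(a+1)(b+1)+1.
\]
Hence
\[
t(a,b)+(a+1)(b+1)+1=3\binom{a+b}{a}\qquad\text{for all }a,b\ge1.
\]
This shows that both $t(n-1,k)$ and $nk$ are $O(\binom{n-1+k}{k})$.
\end{proof}

If $m$ is polynomial in $n$, as it is for simple graphs, then $L=O(\alpha(n)\log n)$. Sorting the weights, and sorting the costs to find $k$, takes a further $O(m\log n)$ time. The total is then below the bound $O((m+\binom{n-1+k}{k})\log^2n)$ stated in \cite{WF24}. Since $\binom{n-1+k}{k}\le\min\{n^k,(3(n+k)/k)^k\}$, we also recover the comparison made there with the algorithms for unit costs \cite{Lia01,BTV12}.

The DP bounds can still be used for pruning. Consider a call reached by deleting $X$ and contracting $A$, and let $e$ be the first edge of its graph $H'$. By Lemma~\ref{lem:sparse} and induction along the recursion, $F(X\cup X')=w(A)+F_{H'}(X')$ for all $X'\se E(H')$ with $|X'|\le b$. In particular, $F(X)$ is known to the call. Since $X\se E_{<e}$ and $E(H')\se E_{\ge e}$, every solution that the call can produce has value at most $V_e(X)\le\Vh_e(X)$. So the test on line~\ref{line:bound} of Algorithm~\ref{alg:bnb} applies unchanged.

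\section{Conclusion}

The guarantees for the exact algorithm of Weninger and Fukasawa follow from the recursion \eqref{eq:V}. The dynamic program approximates this recursion, Lemma~\ref{lem:reject} removes its idle steps, and Pascal's rule counts the remaining ones. For graphs, the same count pays for rebuilding the instance at every call.

We have not implemented the algorithm of Section~\ref{sec:mst}, and it would be useful to know how it compares in practice with the solver of \cite{WF24}. Another question is whether the factor $\alpha(n)\log(k+1)$ in Theorem~\ref{thm:mst} can be removed without losing simplicity.

\end{document}
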